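\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\n}[1]{\left\|#1\right\|}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Stationary supercritical quasi-geostrophic equation]
{Regularity beyond the scaling threshold for the stationary supercritical quasi-geostrophic equation}
\author{Claude}
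\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak solutions of the stationary quasi-geostrophic equation on the plane with the supercritical dissipation $(-\Delta)^\alpha$, $0<\alpha<1/2$, and an external force of arbitrary size.
The usual regularity criteria require a scaling critical quantity, and the dimension count based on the scaling says nothing about the singular set when $\alpha<1/3$.
We show that the scaling is not an obstruction in the region where the fluid moves.
For every $0<\alpha<1/2$, a suitable weak solution is smooth wherever the velocity is bounded and one of its components has a positive lower bound. It is also smooth wherever the mean velocity exceeds the oscillation of the temperature by a logarithmic factor.
For $\alpha>(3-\sqrt5)/4\approx0.19$, we prove with no further assumption that the singular set of every suitable weak solution is nowhere dense and that the velocity vanishes almost everywhere on it.
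The regularity at stagnation points remains open.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
This paper deals with the regularity of solutions to the stationary quasi-geostrophic equation with supercritical dissipation:
\begin{align}\label{eq:QG}
\begin{cases}
(-\Delta)^\alpha\theta+u\cdot\nabla\theta=f, & x\in\R^2,\\
u=u_\infty+\nabla^\perp(-\Delta)^{-\frac12}\theta, & x\in\R^2,
\end{cases}
\end{align}
where $0<\alpha<1/2$ and $\nabla^\perp=(-\partial_2,\partial_1)$.
The unknowns are the temperature $\theta$ and the velocity $u$.
The data are a force $f\in\mathscr{S}(\R^2)$ and a constant vector $u_\infty\in\R^2$, which may be zero.
The system is invariant under
\begin{align}\label{scale}
(\theta,u,f)\mapsto\big(\lambda^{2\alpha-1}\theta(\lambda\,\cdot),\ \lambda^{2\alpha-1}u(\lambda\,\cdot),\ \lambda^{4\alpha-1}f(\lambda\,\cdot)\big),\qquad\lambda>0.
\end{align}
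Thus $\dot C^{1-2\alpha}$ is a critical space for $\theta$ and $u$, while the a priori bounds of $\theta$ in $\dot H^\alpha$ and $L^\infty$ are supercritical.
We ask whether weak solutions driven by a large force are nevertheless smooth on a large open set.
Our purpose is to answer this question in a range of $\alpha$ that goes well below the one suggested by \eqref{scale}.

\subsection*{Earlier results and the place of this work}
Most of the literature concerns the evolution equation
\begin{align}\label{eq:nQG}
\partial_t\theta+(-\Delta)^\alpha\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp(-\Delta)^{-\frac12}\theta.
\end{align}
For $\alpha=1/2$, global regularity is due to Kiselev--Nazarov--Volberg \cite{KNV} and Caffarelli--Vasseur \cite{CV}.
For $\alpha<1/2$, Constantin--Wu \cite{CW08} proved that solutions in $C^\sigma$ with $\sigma>1-2\alpha$ are smooth, and H\"older estimates for drifts in $C^{1-2\alpha}$ were obtained in \cite{CW09,Sil}.
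Silvestre--Vicol--Zlato\v{s} \cite{SVZ} showed that this exponent cannot be lowered for the linear equation, even if the drift is planar, divergence free and independent of time.

The partial regularity theory of \eqref{eq:nQG} was developed by Colombo--Haffter \cite{CH1,CH2}, and their work is the closest to ours.
They introduced suitable weak solutions and bounded the Hausdorff dimension of the space-time singular set by $1/(2\alpha^2)$, which is less than $3$ for $\alpha>1/\sqrt6\approx0.41$.
The bound $(2-2\alpha)/\alpha$, which they conjectured to be optimal, is less than $3$ only for $\alpha>2/5$.

For the stationary problem, Dai \cite{Dai} and Hadadifard--Stefanov \cite{HS} treated small forces in the ranges $\alpha\geq1/2$ and $\alpha>1/2$, respectively.
Chamorro--Cortez \cite{CC} constructed weak solutions in $\dot H^\alpha$ and studied the uniqueness of the trivial solution.
The $\dot H^\alpha$ energy in a ball of radius $r$ scales like $r^{4-6\alpha}$ under \eqref{scale}.
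Hence a scaling invariant $\ep$-regularity theorem, combined with the usual covering argument, would bound the dimension of the singular set by $4-6\alpha$.
This gives no information when $\alpha<1/3$.
To our knowledge, in this range it was not known whether a weak solution with a large force has even one regular point.

We prove regularity criteria for \eqref{eq:QG} which lie strictly below the scaling and hold for all $0<\alpha<1/2$.
For $\alpha>(3-\sqrt5)/4$, we then verify them at almost every point where $u\neq0$.

\subsection*{Rewriting the equation and the statements of the main results}
Let $K(x)=c_\alpha|x|^{-2-2\alpha}$ be the kernel of $(-\Delta)^\alpha$, and put
\begin{align*}
\E(g_1,g_2):=\frac12\iint K(x-y)\big(g_1(x)-g_1(y)\big)\big(g_2(x)-g_2(y)\big)\,dxdy,
\end{align*}
so that $\E(g,g)=\n{g}_{\dot H^\alpha}^2$.
Write $u=(\partial_2\Psi,-\partial_1\Psi)$, and suppose for the moment that $u$ is bounded and $u_1\geq c>0$.
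Then $\Phi(x)=(x_1,\Psi(x))$ is bi-Lipschitz and straightens the streamlines.
The function $\Theta=\theta\circ\Phi^{-1}$ solves
\begin{align*}
\partial_1\Theta(z)+\int k(z,z')\big(\Theta(z)-\Theta(z')\big)\,dz'=g(z),
\end{align*}
where $g$ is bounded and $k$ is a symmetric measurable kernel comparable to $K(z-z')$.
The drift is now constant, so $v(t,z)=\Theta(z+te_1)$ solves a nonlocal \emph{parabolic} equation \emph{without drift}, whose kernel depends on time.
In this form the supercritical term has disappeared.

The difficulty is that the velocity of a weak solution is only in $BMO$, so it may vanish or reverse on a dense set.
To handle this we work with local energy inequalities, in the spirit of \cite{CV,CH1}.
We regard $\dot H^\alpha(\R^2)$ as a subspace of $L^{2/(1-\alpha)}(\R^2)$.

\begin{df}\label{df}
A function $\theta\in\dot H^\alpha(\R^2)\cap L^\infty(\R^2)$ is a \emph{suitable weak solution} to \eqref{eq:QG} if, with $u$ as in \eqref{eq:QG},
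\begin{align}\label{S}
\E\big(\theta,\beta'(\theta)\varphi\big)\leq\int\beta(\theta)\,u\cdot\nabla\varphi\,dx+\int f\beta'(\theta)\varphi\,dx
\end{align}
for all $0\leq\varphi\in C_c^\infty(\R^2)$ and all convex $\beta\in C^1(\R)$ with Lipschitz derivative.
We denote by $\Sing\theta$ the complement of the largest open set on which $\theta$ agrees a.e.\ with a $C^\infty$ function.
\end{df}

The choice $\beta(s)=\pm s$ gives the weak form of \eqref{eq:QG}.
Suitable weak solutions exist for all $f$ and $u_\infty$; see Lemma \ref{lemm:ex}.
Let $(g)_E$ be the mean of $g$ over $E$, and set
\begin{align*}
\Omega(x,r):=\sup_{R\geq r}\Big(\frac rR\Big)^\alpha\osc_{B_R(x)}\theta.
\end{align*}
Our first result covers the whole supercritical range.

\begin{thm}[Regularity criteria for \eqref{eq:QG}]\label{thm:crit}
Let $0<\alpha<1/2$. There are positive constants $\ep_0=\ep_0(\alpha)$ and $C_0=C_0(\alpha)$ such that every suitable weak solution $\theta$ has the following properties.
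\begin{enumerate}
\item If $O\subset\R^2$ is open, $u\in L^\infty(O)$, and $u\cdot e\geq c$ a.e.\ in $O$ for some unit vector $e$ and some $c>0$, then $\theta\in C^\infty(O)$.
\item Let $U:=|(u)_{B_r(x_0)}|$ and $P:=Ur^{2\alpha-1}$. If $P\geq1$ and
\begin{align}\label{small}
\Omega(x_0,r)+\frac rU\n{f}_{L^\infty}\leq\frac{\ep_0U}{\log(e+P)},
\end{align}
then $\theta\in C^\infty(B_{r/2}(x_0))$.
\item If $|u_\infty|\geq C_0M\log M$ with $M:=e+\n{f}_{L^1}+\n{f}_{L^\infty}$, then $\theta\in C^\infty(\R^2)$.
\end{enumerate}
\end{thm}

The second result puts no condition on the size of the data or on the solution.

\begin{thm}[Partial regularity for \eqref{eq:QG}]\label{thm:PR}
Let $(3-\sqrt5)/4<\alpha<1/2$, $f\in\mathscr{S}(\R^2)$ and $u_\infty\in\R^2$.
Then every suitable weak solution $\theta$ is smooth in a neighborhood of almost every point of $\{u\neq0\}$.
Moreover, $\Sing\theta$ is nowhere dense.
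\end{thm}

\begin{rem}
Let us comment on the scope of the results and on the tools.
\begin{enumerate}
\item By Theorem \ref{thm:crit} (1), $\theta$ is smooth near every point at which $u$ is continuous and nonzero.
A criterion at the level of the scaling would ask for an oscillation of order $r^{1-2\alpha}$. For fixed $U$, \eqref{small} asks only for one of order $1/|\log r|$.
\item We do not settle the full regularity problem.
Theorem \ref{thm:PR} gives $|\Sing\theta|=0$ if $\{u=0\}$ is a null set, but we do not exclude a singular set of positive measure inside $\{u=0\}$.
We also do not know whether the restriction on $\alpha$ in that theorem is necessary.
\item The map $\Phi$ is the von Mises transformation of boundary layer theory \cite{OS}; see \cite{BD} for its use with rough planar vector fields.
We also use the De Giorgi method of \cite{CV,CCV}, the Lipschitz truncation of \cite{AF}, the frequency localized maximum principle of \cite{WZ}, and the bootstrap argument of \cite{CW08}.
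Radial cut-off functions that vary only on good spheres appear in \cite{BS}.
\end{enumerate}
\end{rem}

Section \ref{sec:pre} contains the notation, some basic inequalities and the construction of suitable weak solutions.
Theorem \ref{thm:crit} is proved in Section \ref{sec:crit}, and Theorem \ref{thm:PR} in Section \ref{sec:PR}.

\section{Preliminaries}\label{sec:pre}
We put $\gamma:=2\alpha\in(0,1)$ and $\Lambda:=(-\Delta)^{1/2}$.
The letters $C$ and $c$ denote positive constants which may change from line to line.
Suprema and oscillations are understood in the essential sense.
For a symmetric kernel $k(x,y)$, the form $\E_k$ is defined as $\E$ with $k(x,y)$ in place of $K(x-y)$.

Let $\Delta_jg=\phi_j*g$ $(j\geq0)$ be the Littlewood--Paley blocks with spectrum in $\{|\xi|\sim2^j\}$, let $S_j$ be the low frequency cut-offs, and let $\cC^\sigma:=B^\sigma_{\infty,\infty}$; see \cite{BCD}.
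If $g=\Delta_jg_0$ is bounded and $g(x_*)=\n{g}_{L^\infty}$, then
\begin{align}\label{max}
\Lambda^\gamma g(x_*)\geq c2^{j\gamma}\n{g}_{L^\infty}.
\end{align}
Indeed, let $\eta\in\mathscr S$ have integral one and spectrum in a small ball, and put $\eta_j=2^{2j}\eta(2^j\cdot)$.
Then $\eta_j*g=0$ and $|\eta_j|\leq C2^{-j\gamma}K$, so that
\begin{align*}
g(x_*)=\int\eta_j(y)\big(g(x_*)-g(x_*-y)\big)dy\leq C2^{-j\gamma}\Lambda^\gamma g(x_*).
\end{align*}

Let $\theta$ be a suitable weak solution.
Then $u$ is divergence free and belongs to $L^q_{\rm loc}$ for all $q<\infty$.
Hence $u=(\partial_2\Psi,-\partial_1\Psi)$ with $\Psi\in W^{1,q}_{\rm loc}$ for all $q<\infty$.
In particular, $\Psi$ is differentiable a.e.\ and is locally H\"older continuous with every exponent less than one.
By mollification, \eqref{S} holds for all compactly supported $0\leq\varphi\in W^{1,q}$ with $q>2$.

For $w=(v-\kappa)_+$ and any function $\chi$, we have the pointwise inequality
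\begin{align}\label{alg}
\begin{split}
&\big(v(x)-v(y)\big)\big((w\chi^2)(x)-(w\chi^2)(y)\big)\\
&\quad\geq\big(w(x)-w(y)\big)\big((w\chi^2)(x)-(w\chi^2)(y)\big)\\
&\quad=\big((w\chi)(x)-(w\chi)(y)\big)^2-w(x)w(y)\big(\chi(x)-\chi(y)\big)^2.
\end{split}
\end{align}
Take $\beta(s)=\frac12(\pm s-\kappa)_+^2$ and $\varphi=\chi^2$ in \eqref{S}. For $w=(\pm\theta-\kappa)_+$, this gives
\begin{align}\label{Cac}
\begin{split}
\E(w\chi,w\chi)\leq{}&\frac12\iint K(x-y)w(x)w(y)\big(\chi(x)-\chi(y)\big)^2dxdy\\
&+\int w^2\chi\,u\cdot\nabla\chi\,dx+\int|f|w\chi^2dx.
\end{split}
\end{align}

\begin{lemm}\label{lemm:Riesz}
There is $C=C(\alpha)$ such that, for every ball $B=B_\rho(x)$ and $2\leq q<\infty$,
\begin{align*}
\big(|u-(u)_B|^q\big)_B^{1/q}\leq Cq\,\Omega(x,\rho).
\end{align*}
\end{lemm}
\begin{proof}
The Riesz transforms act on $L^\infty$ modulo constants and annihilate constants.
We split $\theta-(\theta)_B$ into its parts inside and outside $B_{2\rho}(x)$.
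The first part contributes at most $Cq\osc_{B_{2\rho}(x)}\theta$, since the $L^q$ norm of the Riesz transforms is at most $Cq$.
The transform of the second part oscillates on $B$ by at most
\begin{align*}
C\rho\int_{|y-x|>2\rho}\frac{|\theta(y)-(\theta)_B|}{|y-x|^3}dy\leq C\sum_{i\geq1}2^{-i}\osc_{B_{2^i\rho}(x)}\theta\leq C\Omega(x,\rho).
\end{align*}
This proves the lemma.
\end{proof}

\begin{lemm}\label{lemm:ex}
For all $f\in\mathscr S(\R^2)$ and $u_\infty\in\R^2$ there is a suitable weak solution.
Every suitable weak solution satisfies
\begin{align}\label{apriori}
\n{\theta}_{\dot H^\alpha}+\n{\theta}_{L^\infty}\leq C(\alpha)\big(\n{f}_{L^1}+\n{f}_{L^\infty}\big).
\end{align}
\end{lemm}
\begin{proof}
We start with the bound.
For $\kappa>0$, the function $w=(\pm\theta-\kappa)_+$ is bounded and vanishes off a set of finite measure.
Using cut-off functions $\chi(\cdot/R)$ in \eqref{Cac} and letting $R\to\infty$, we get
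\begin{align}\label{glob}
\E(w,w)\leq\int|f|w\,dx.
\end{align}
By the Sobolev inequality,
\begin{align*}
\n{w}_{L^{2/(1-\alpha)}}\leq C\n{w}_{\dot H^\alpha}\leq C\n{f}_{L^{2/(1+\alpha)}(\{w>0\})}.
\end{align*}
Letting $\kappa\to0$ gives the $\dot H^\alpha$ bound.
The same inequality shows that $a(\kappa):=|\{\pm\theta>\kappa\}|$ satisfies $a(\n{f}_{L^1}+\n{f}_{L^\infty})\leq C$ and
\begin{align*}
(\kappa'-\kappa)\,a(\kappa')^{\frac{1-\alpha}2}\leq C\n{f}_{L^\infty}a(\kappa)^{\frac{1+\alpha}2}\qquad(\kappa'>\kappa>0).
\end{align*}
Stampacchia's iteration now gives the $L^\infty$ bound.

For the existence, let $J_\nu$ $(\nu>0)$ be a mollifier.
Given $\vartheta\in H^1$, the field $u=u_\infty+\nabla^\perp\Lambda^{-1}J_\nu\vartheta$ is bounded and divergence free.
By the Lax--Milgram theorem,
\begin{align*}
\nu(1-\Delta)\theta+\Lambda^\gamma\theta+u\cdot\nabla\theta=f
\end{align*}
has a unique solution in $H^1$, and $\n{\theta}_{H^1}\leq\nu^{-1}\n{f}_{L^2}$.
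The map $\vartheta\mapsto\theta$ is weakly continuous on this ball of $H^1$, because weak convergence of $\vartheta$ implies bounded and locally uniform convergence of $u$.
The Schauder--Tychonoff theorem gives a fixed point $\theta_\nu$.

Testing the equation shows that $\theta_\nu$ satisfies \eqref{glob}, and hence \eqref{apriori}. It also satisfies \eqref{S} up to an error $O(\nu)$.
Along a subsequence, $\theta_\nu\to\theta$ a.e.\ and weakly in $\dot H^\alpha$, and $u_\nu-u_\infty\to u-u_\infty$ weakly in $L^{2/(1-\alpha)}$.
Thus the right-hand side of \eqref{S} converges.
With $\delta g=g(x)-g(y)$ and $\overline g=\frac12(g(x)+g(y))$, the left-hand side is
\begin{align*}
\frac12\iint K\,\delta\theta_\nu\,\delta\big(\beta'(\theta_\nu)\big)\,\overline\varphi\,dxdy+\frac12\iint K\,\delta\theta_\nu\,\delta\varphi\,\overline{\beta'(\theta_\nu)}\,dxdy.
\end{align*}
The first integrand is non-negative, so Fatou's lemma applies.
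In the second integral, $\delta\theta_\nu$ converges weakly and $\delta\varphi\,\overline{\beta'(\theta_\nu)}$ converges strongly in $L^2(K\,dxdy)$.
Hence $\theta$ satisfies \eqref{S}.
\end{proof}

\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}
\subsection*{Key lemmas}
We first record the change of variables from Section \ref{sec:intro}.

\begin{lemm}\label{lemm:vM}
Let $U>0$, and let $Y:\R^2\to\R$ be Lipschitz with $\inf\partial_2Y>0$.
Then $\Phi(x):=(x_1,Y(x))$ is a bi-Lipschitz map of $\R^2$ onto itself. Put
\begin{gather*}
X:=\Phi^{-1},\qquad J:=\det DX,\qquad\widetilde u:=U(\partial_2Y,-\partial_1Y),\\
k(z,z'):=K\big(X(z)-X(z')\big)J(z)J(z').
\end{gather*}
The kernel $k$ is symmetric and comparable to $K(z-z')$. For $g_1,g_2$ of finite energy, bounded $g$, and compactly supported Lipschitz $\varphi$,
\begin{align}\label{cov}
\begin{split}
\E(g_1\circ\Phi,g_2\circ\Phi)&=\E_k(g_1,g_2),\\
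\int(g\circ\Phi)\,\widetilde u\cdot\nabla(\varphi\circ\Phi)\,dx&=U\int g\,\partial_1\varphi\,dz.
\end{split}
\end{align}
If $|\nabla Y-e_2|\leq\delta\leq1/2$, then $\Phi$ and $X$ are $2$-Lipschitz, $J\leq2$, and $|k/K-1|\leq C\delta$.
\end{lemm}
\begin{proof}
The function $Y$ increases at a uniform rate on every vertical line, so $\Phi$ has a Lipschitz inverse.
Since $D\Phi\,\widetilde u=U(\det D\Phi)e_1$, both identities follow by substituting $z=\Phi(x)$.
In the last assertion, $\Phi-\mathrm{id}$ is $\delta$-Lipschitz, and the stated bounds follow from this.
\end{proof}

For kernels that are merely comparable to $K$, we rely on the following theorem.

\begin{lemm}[{\cite[Theorem 2.2]{CCV}}]\label{lemm:CCV}
Let $k_t(z,z')$ be measurable and symmetric in $(z,z')$, with $A^{-1}K(z-z')\leq k_t(z,z')\leq AK(z-z')$.
There are $\sigma\in(0,1)$ and $C>0$, depending only on $\alpha$ and $A$, such that every weak solution $w\in C_tL^2\cap L^2_{t,\rm loc}H^\alpha$ of
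\begin{align*}
\partial_tw(t,z)+\int k_t(z,z')\big(w(t,z)-w(t,z')\big)dz'=0\qquad(t>0,\ z\in\R^2)
\end{align*}
satisfies $[w(\tau)]_{C^\sigma}\leq C\tau^{-(1+\sigma)/\gamma}\n{w(0)}_{L^2}$ for all $\tau>0$.
\end{lemm}

The dependence on $\tau$ and $\n{w(0)}_{L^2}$ follows from the case $\tau=1$ by scaling and linearity.

For part (2) of the theorem we must allow an additional drift.
Let $Q_r:=(-r^\gamma,0)\times B_r(0)$ and $p:=2/\alpha$.
Let $k_t$ be a symmetric kernel with $K/2\leq k_t\leq2K$, let $b\in L^p(Q_1)^2$, and let $|g|\leq1$.
We call a bounded function $v$ on $(-1,0)\times\R^2$ \emph{admissible for $(k,b,g)$} if
\begin{align}\label{growth}
|v(t,z)|\leq\max\{1,|z|\}^\alpha,\qquad\int_{-1}^0\E(v,v)\,dt<\infty,
\end{align}
and
\begin{align}\label{P}
\int_{-1}^0\E_{k_t}\big(v,\beta'(v)\varphi\big)dt\leq\iint\Big(\beta(v)(\partial_t\varphi+b\cdot\nabla\varphi)+g\beta'(v)\varphi\Big)dzdt
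\end{align}
for all $\beta$ as in Definition \ref{df} and all Lipschitz $\varphi\geq0$ with compact support in $Q_1$.

\begin{lemm}\label{lemm:DG}
There are positive constants $c_1=c_1(\alpha)$ and $C_1=C_1(\alpha)$ with the following property.
If $v$ is admissible, $0<\eta\leq1$, and
\begin{align*}
|\{v>0\}\cap Q_1|\leq c_1\Big(\frac{\eta}{1+\n{b}_{L^p(Q_1)}}\Big)^{C_1},
\end{align*}
then $v\leq\eta$ a.e.\ in $Q_{1/2}$.
\end{lemm}
\begin{proof}
Put $B=1+\n{b}_{L^p(Q_1)}$, $r_n=\frac12+2^{-n-1}$, $\kappa_n=\eta(1-2^{-n})$, $w_n=(v-\kappa_n)_+$, and $A_n=\{v>\kappa_n\}\cap Q_{r_n}$.
Let $0\leq\chi_n\leq1$ be a $C2^n$-Lipschitz function on $\{t<0\}$ which equals one on $Q_{r_{n+1}}$ and vanishes outside $Q_{(r_n+r_{n+1})/2}$.
In \eqref{P} we take $\beta(s)=\frac12(s-\kappa_n)_+^2$ and let $\varphi$ approximate $\chi_n^2\mathbf 1_{\{t<t_0\}}$.
By \eqref{growth}, $w_n\leq1$ on $Q_1$, and
\begin{align*}
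\int K(z-z')w_n(t,z')\big(\chi_n(t,z)-\chi_n(t,z')\big)^2dz'\leq C4^n\qquad\text{for }(t,z)\in Q_1.
\end{align*}
Hence \eqref{alg} and the H\"older inequality give
\begin{align}\label{energy}
\sup_t\n{w_n\chi_n}_{L^2}^2+\int_{-1}^0\E(w_n\chi_n,w_n\chi_n)\,dt\leq C4^nB|A_n|^{1-\frac1p}.
\end{align}
Now $\n{w}_{L^{2+2\alpha}}^{2+2\alpha}\leq C\n{w}_{L^2}^{2\alpha}\E(w,w)$, and $w_n\chi_n\geq\eta2^{-n-1}$ on $A_{n+1}$. Therefore
\begin{align*}
|A_{n+1}|\leq C^{n+1}(B/\eta^2)^{1+\alpha}|A_n|^{(1+\alpha)(1-\frac\alpha2)}.
\end{align*}
The last exponent exceeds one.
Thus $|A_n|\to0$ if $|A_0|\leq c_1(\eta/B)^{C_1}$ with suitable $c_1$ and $C_1$.
\end{proof}

\begin{lemm}\label{lemm:osc}
There are $\lambda,\delta\in(0,1/4)$, depending only on $\alpha$, such that every admissible $v$ with
\begin{align*}
|k_t/K-1|\leq\delta,\qquad\n{b}_{L^p(Q_1)}\leq\delta,\qquad|g|\leq\delta
\end{align*}
satisfies $\osc_{Q_\lambda}v\leq\lambda^\alpha$.
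\end{lemm}
\begin{proof}
First let $v$ satisfy $|v|\leq\max\{1,|z|\}^\alpha$ and $\partial_tv+\Lambda^\gamma v=0$ in $\mathcal D'(Q_1)$.
Take a smooth cut-off function $\zeta$ on $\{t<0\}$ which equals one on $Q_{1/2}$ and vanishes outside $Q_{3/4}$. Then
\begin{align*}
(\partial_t+\Lambda^\gamma)(\zeta v)=v\partial_t\zeta+\int K(z-z')\big(\zeta(t,z)-\zeta(t,z')\big)v(t,z')\,dz'.
\end{align*}
The right-hand side is bounded by $C(\alpha)$, because $\alpha<\gamma<1$.
By Duhamel's formula, $\zeta v$ is H\"older continuous with respect to $|z|+|t|^{1/\gamma}$, with any exponent less than $\gamma$.
In particular, $\osc_{Q_{2\lambda}}v\leq C\lambda^{3\alpha/2}$.
We fix $\lambda<1/4$ so small that this is at most $\lambda^\alpha/8$.

Suppose that the lemma fails for this $\lambda$ along a sequence $v_n$ with $\delta_n\to0$.
By the first step of \eqref{energy}, applied to $\pm v_n$, the sequence is bounded in $L^2(-2^{-\gamma},0;H^\alpha(B_{1/2}))$.
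For $\varphi\in C_c^1(B_1)$, the growth bound in \eqref{growth} implies
\begin{align*}
\iint K(z-z')|v_n(t,z)-v_n(t,z')||\varphi(z)-\varphi(z')|\,dzdz'\leq C\n{\varphi}_{C^1}.
\end{align*}
Hence \eqref{P} with $\beta(s)=\pm s$ shows that $\partial_tv_n$ is bounded in $L^2(-1,0;H^{-3}(B_1))$ and that $\partial_tv_n+\Lambda^\gamma v_n\to0$ in $\mathcal D'(Q_1)$.
By the Aubin--Lions lemma, a subsequence converges in $L^2(Q_{1/2})$ and locally weakly-$*$ in $L^\infty$. Its limit $v$ is as in the first paragraph.

Choose $m\in[-1,1]$ with $|v-m|\leq\lambda^\alpha/8$ on $Q_{2\lambda}$. The functions
\begin{align*}
\frac13\Big(\pm(v_n-m)-\frac{\lambda^\alpha}4\Big)\big((2\lambda)^\gamma t,2\lambda z\big)
\end{align*}
are admissible, with drifts bounded in $L^p(Q_1)$. The measures of their positivity sets in $Q_1$ tend to zero.
Lemma \ref{lemm:DG} with $\eta=\lambda^\alpha/12$ gives $|v_n-m|\leq\lambda^\alpha/2$ on $Q_\lambda$ for large $n$.
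This is a contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:crit}}
\begin{proof}[Proof of part (1)]
Let $\zeta\in C_c^\infty(O)$, and let $\widetilde u$ be a bounded divergence free field equal to $u$ near $\supp\zeta$. Then
\begin{align}\label{loc}
\Lambda^\gamma(\zeta\theta)+\div(\widetilde u\,\zeta\theta)=F,
\end{align}
where
\begin{align*}
F(x):=\zeta f+\theta u\cdot\nabla\zeta+\int K(y)\big(\zeta(x)-\zeta(x-y)\big)\theta(x-y)\,dy.
\end{align*}
Since $\gamma<1$, we have $F\in L^2\cap L^\infty$.
If $\theta\in\cC^\sigma_{\rm loc}(O)$ for some $\sigma>0$, then $u\in\cC^\sigma_{\rm loc}(O)$ and $F\in\cC^\sigma(\R^2)$.
To see this for the integral, split $\theta$ into a compactly supported $\cC^\sigma$ function and a function that vanishes near $\supp\zeta$.
For the first, use $\int K(y)\min\{|y|,1\}dy<\infty$. The second gives a smooth contribution.

\medskip\noindent
{\it Step 1. H\"older continuity.}
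After a rotation, $e=e_1$.
Let $S\subset O$ be a closed square with sides parallel to the axes, and let $\pi=(\pi_1,\pi_2)$ be the nearest point projection onto $S$.
We apply Lemma \ref{lemm:vM} with $U=1$ and
\begin{align*}
Y(x)=\Psi(\pi(x))+x_2-\pi_2(x),
\end{align*}
so that $\widetilde u=u$ in $S$.
Let $\zeta$ be supported in the interior of $S$, and put $V=(\zeta\theta)\circ X$ and $\widetilde F=J\,(F\circ X)$.
By \eqref{loc} and \eqref{cov}, $V\in H^\alpha$ and
\begin{align}\label{eqV}
\E_k(V,\varphi)-U\int V\partial_1\varphi\,dz=\int\widetilde F\varphi\,dz.
\end{align}
Thus $v(t,z)=V(z+te_1)$ solves the equation of Lemma \ref{lemm:CCV} with the kernel $k(z+te_1,z'+te_1)$ and the source $\widetilde F(z+te_1)$.

Let $w$ solve the same equation without source, with $w(0)=V$.
The comparison principle gives $|v(\tau)-w(\tau)|\leq\tau\|\widetilde F\|_{L^\infty}$.
Since $v(\tau)$ is a translate of $V$, Lemma \ref{lemm:CCV} yields
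\begin{align*}
\osc_{B_\rho(z)}V\leq C\rho^\sigma\tau^{-(1+\sigma)/\gamma}+C\tau\qquad(z\in\R^2,\ \rho,\tau>0).
\end{align*}
Taking for $\tau$ a small positive power of $\rho$, we see that $V$ is H\"older continuous.
Hence $\theta\in\cC^\sigma_{\rm loc}(O)$ for some $\sigma>0$.

\medskip\noindent
{\it Step 2. All exponents less than one.}
Assume that $\theta\in\cC^\sigma_{\rm loc}(O)$ with $0<\sigma<1$, and put $\mu=\min\{\sigma,\alpha\}$.
Given $x_0\in O$, rotate so that $u(x_0)=Ue_1$ with $U>0$, and set
\begin{align*}
Y(x)=x_2+U^{-1}\zeta_0\Big(\frac{x-x_0}{r}\Big)\big(\Psi(x)-\Psi(x_0)-U(x-x_0)\cdot e_2\big).
\end{align*}
Here $\zeta_0\in C_c^\infty$ equals one near the origin, and $r$ is so small that $|\nabla Y-e_2|\leq1/2$.
Then $\nabla Y\in\cC^\sigma$, and $\widetilde u=u$ near $x_0$.
For $\zeta$ supported there, \eqref{eqV} holds with $V,\widetilde F\in\cC^\sigma$. Moreover, $k(z,z+y)=a(z,y)K(y)$, where
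\begin{align*}
a(z,y)=J(z)J(z+y)\Big|\int_0^1DX(z+sy)\frac y{|y|}\,ds\Big|^{-2-\gamma}.
\end{align*}
So $a\geq c>0$, and $a(\cdot,y)$ is bounded in $\cC^\sigma$ uniformly in $y$.

Let $V_j=\Delta_jV$. Changing the sign of $V$ if necessary, we find $z_*$ with $V_j(z_*)=\n{V_j}_{L^\infty}$.
Take $\varphi=\phi_j(z_*-\cdot)$ in \eqref{eqV}.
The transport term equals $U\partial_1V_j(z_*)=0$.
With $\delta_yg=g(\cdot+y)-g$, the symmetry of $k$ gives
\begin{align*}
\E_k(V,\varphi)={}&\frac12\iint_{|y|\leq2^{-j}}a(z,y)K(y)\,\delta_yV\,\delta_y\varphi\,dzdy\\
&-\iint_{|y|>2^{-j}}a(z,y)K(y)\,\delta_yV\,\varphi\,dzdy.
\end{align*}
Replacing $a(z,y)$ by $a(z_*,y)$ causes an error of at most
\begin{align*}
C2^{j(1-\sigma)}\int_{|y|\leq2^{-j}}K(y)|y|^{1+\sigma}dy+C2^{-j\sigma}\int_{|y|>2^{-j}}K(y)|y|^\mu dy\leq C2^{j(\gamma-\sigma-\mu)}.
\end{align*}
After this replacement, the two terms become
\begin{align*}
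&\frac12\int_{|y|\leq2^{-j}}a(z_*,y)K(y)\big(2V_j(z_*)-V_j(z_*+y)-V_j(z_*-y)\big)dy\\
&\quad+\int_{|y|>2^{-j}}a(z_*,y)K(y)\big(V_j(z_*)-V_j(z_*+y)\big)dy.
\end{align*}
Both integrands are non-negative, so the sum is at least $c\Lambda^\gamma V_j(z_*)$.
By \eqref{max} and $\|\Delta_j\widetilde F\|_{L^\infty}\leq C2^{-j\sigma}$, we get $\n{V_j}_{L^\infty}\leq C2^{-j(\sigma+\mu)}$.
Hence $\theta\in\cC^{\sigma'}_{\rm loc}(O)$ whenever $\sigma'\leq\sigma+\mu$ and $\sigma'<1$.
After finitely many repetitions, we reach any exponent less than one.

\medskip\noindent
{\it Step 3. Higher regularity.}
We are now above the critical exponent and argue as in \cite{CW08}.
Assume that $\theta\in\cC^\sigma_{\rm loc}(O)$ with $\sigma\geq1-\alpha$.
Cutting off $\Psi$, we may take $\widetilde u\in\cC^\sigma(\R^2)$ in \eqref{loc}.
Put $\vartheta=\zeta\theta$.
Since $\n{\nabla S_j\widetilde u}_{L^\infty}+\n{\nabla S_j\vartheta}_{L^\infty}\leq C2^{j\alpha}$, Bony's decomposition gives
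\begin{align*}
\n{\Delta_j\div(\widetilde u\vartheta)-S_{j-1}\widetilde u\cdot\nabla\Delta_j\vartheta}_{L^\infty}\leq C2^{j(\alpha-\sigma)}+C2^{j(1-2\sigma)}\leq C2^{j(\alpha-\sigma)}.
\end{align*}
Apply $\Delta_j$ to \eqref{loc} and evaluate at a maximum point of $|\Delta_j\vartheta|$, where $\nabla\Delta_j\vartheta=0$.
By \eqref{max}, $\n{\Delta_j\vartheta}_{L^\infty}\leq C2^{-j(\sigma+\alpha)}$.
Thus $\theta\in\cC^{\sigma+\alpha}_{\rm loc}(O)$, and $\theta\in C^\infty(O)$ by induction.
\end{proof}

\begin{proof}[Proof of part (2)]
We straighten the streamlines of a Lipschitz truncation of $\Psi$. We then show, by induction on the scale, that the truncation changes nothing in the smaller ball.
All constants in this proof depend only on $\alpha$, and $\ep_0$ is chosen last.

By translation, rotation and \eqref{scale}, we may assume that $B_r(x_0)=B_1(0)$ and $(u)_{B_1}=Pe_1$.
With $\omega:=\ep_0P/\log(e+P)$, assumption \eqref{small} gives
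\begin{align}\label{norm}
\osc_{B_R(0)}\theta\leq\omega R^\alpha\quad(R\geq1),\qquad\n{f}_{L^\infty}\leq\omega P.
\end{align}
Let $\lambda$ and $\delta$ be as in Lemma \ref{lemm:osc}.

\medskip\noindent
{\it Step 1. The truncation.}
For a small $\delta_1>0$, put
\begin{align*}
\mathcal M(x):=\sup_{0<\rho\leq4}\big(|u-Pe_1|\big)_{B_\rho(x)},\qquad G:=\{x\in B_1\,;\,\mathcal M(x)\leq\delta_1P\}.
\end{align*}
The function $\psi=\Psi/P-x_2$ satisfies $|\nabla\psi|=|u-Pe_1|/P$. Hence
\begin{align*}
|\psi(x)-\psi(x')|\leq CP^{-1}\big(\mathcal M(x)+\mathcal M(x')\big)|x-x'|\qquad(x,x'\in B_1).
\end{align*}
So $\psi|_G$ has a $C\delta_1$-Lipschitz extension $\widetilde\psi$ to $\R^2$.
We apply Lemma \ref{lemm:vM} with $U=P$ and $Y=x_2+\widetilde\psi$. We fix $\delta_1$ so small that $|\nabla Y-e_2|\leq1/2$ and $|k/K-1|\leq\delta$. Then, almost everywhere,
\begin{align}\label{trunc}
\widetilde u=u\quad\text{on }G,\qquad|u-\widetilde u|\leq C\Big(\mathcal M-\frac{\delta_1P}2\Big)\quad\text{on }B_1\setminus G.
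\end{align}
Put $\Theta=\theta\circ X$, and define the tubes
\begin{align*}
T_h(x):=\{\Phi(x)+z+Pte_1\,;\,(t,z)\in Q_h\}.
\end{align*}
They satisfy
\begin{align}\label{incl}
B_{h/2}(x)\subset X(T_h(x))\subset B_{2h+2Ph^\gamma}(x).
\end{align}
Define $h_0<1$ by $Ph_0^\gamma=(1-\lambda^\gamma)/8$, and let $h_j=\lambda^jh_0$.
Let $r_1=1$, $r_{j+1}=r_j-4Ph_{j-1}^\gamma$, and $D_j=B_{r_j}(0)$. Note that $r_j\geq1/2$ for all $j$.
With $L:=\max\{(5/\lambda)^\alpha,2/\delta\}$, we claim that for every $j\geq1$,
\begin{align}\label{ind}
\osc_{T_h(x)}\Theta\leq L\omega\Big(\frac h{h_0}\Big)^\alpha\qquad\text{for all }x\in D_j\text{ and }h\geq h_j.
\end{align}
For $x\in B_1$ and $h\geq h_0$, the set $X(T_h(x))$ lies in $B_{5h/h_0}(0)$.
Together with \eqref{norm}, this gives \eqref{ind} for $j=1$.
In Steps 2 and 3 we assume \eqref{ind} for some $j\geq1$.

\medskip\noindent
{\it Step 2. The truncation error in $D_j$.}
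By \eqref{norm}, \eqref{incl} and \eqref{ind},
\begin{align*}
\Omega(x,\rho)\leq C\omega\min\{1,(\rho/h_0)^\alpha\}\qquad(x\in D_j,\ h_j\leq\rho\leq4).
\end{align*}
We sum the estimate of Lemma \ref{lemm:Riesz} over dyadic radii, starting from $B_4(x)\supset B_1(0)$. For the same $x$ and $\rho$, and for small $\ep_0$, this gives
\begin{align*}
\big(|u-Pe_1|\big)_{B_\rho(x)}\leq C\omega\log(e/h_0)\leq C\ep_0P\leq\frac{\delta_1P}2.
\end{align*}
Cover $D_j$ by at most $Ch_j^{-2}$ balls $B_{h_j}(x_i)$ with $x_i\in D_j$, and put $B^i=B_{2h_j}(x_i)$.
On $D_j\cap B_{h_j}(x_i)$, the function $(\mathcal M-\delta_1P/2)_+$ is bounded by the Hardy--Littlewood maximal function of $(u-(u)_{B^i})\mathbf 1_{B^i}$.
Hence Lemma \ref{lemm:Riesz} gives
\begin{align*}
\n{(\mathcal M-\delta_1P/2)_+}_{L^q(D_j)}\leq Cq\omega\lambda^{\alpha j}\qquad(2\leq q<\infty).
\end{align*}
On $B_1\setminus G$ we have $\mathcal M-\delta_1P/2\geq\delta_1P/2$. Therefore, by \eqref{trunc},
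\begin{align*}
\int_{D_j}|u-\widetilde u|^pdx\leq CP^p\Big(\frac{C_2q\omega\lambda^{\alpha j}}P\Big)^q\qquad(q\geq p)
\end{align*}
for some $C_2=C_2(\alpha)$.
Choose $q=P/(eC_2\omega\lambda^{\alpha j})$, which is at least $p$ if $\ep_0$ is small. We obtain
\begin{align}\label{err}
\int_{D_j}|u-\widetilde u|^pdx\leq CP^p(e+P)^{-c\lambda^{-\alpha j}/\ep_0}.
\end{align}

\medskip\noindent
{\it Step 3. Passing to the next scale.}
Let $x\in D_{j+1}$ and $h_j\leq h\leq h_{j-1}$. By \eqref{incl}, $X(T_h(x))\subset D_j$. Put
\begin{align*}
Z(t,z)=\Phi(x)+hz+Ph^\gamma te_1,\qquad v=\frac{\Theta\circ Z-(\Theta)_{T_h(x)}}{L\omega(h/h_0)^\alpha}.
\end{align*}
Then \eqref{ind} implies \eqref{growth}.
We write $u=\widetilde u+(u-\widetilde u)$ in \eqref{S}, use \eqref{cov} for each $t$, and integrate in $t$.
Since $\partial_t\beta(v)=Ph^{\gamma-1}\partial_1\beta(v)$ in the sense of distributions, the term with $\widetilde u$ becomes the time derivative.
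We obtain \eqref{P} with
\begin{gather*}
k_t(z,z')=h^{2+\gamma}k\big(Z(t,z),Z(t,z')\big),\\
b=h^{\gamma-1}\Big(J\,\big(D\Phi\,(u-\widetilde u)\big)\circ X\Big)\circ Z,\qquad
g=\frac{h^\gamma\,\big(J\,(f\circ X)\big)\circ Z}{L\omega(h/h_0)^\alpha}.
\end{gather*}
We have $|k_t/K-1|\leq\delta$. By \eqref{norm}, $|g|\leq2Ph_0^\gamma/L\leq\delta$.
Since $h_j^{-1}\leq(e+P)^{Cj}$, it follows from \eqref{err} that
\begin{align*}
\n{b}_{L^p(Q_1)}^p\leq Ch_j^{-p-2}\int_{D_j}|u-\widetilde u|^pdx\leq C(e+P)^{Cj-c\lambda^{-\alpha j}/\ep_0}\leq\delta^p,
\end{align*}
provided that $\ep_0$ is small, independently of $j$ and $P$.
Lemma \ref{lemm:osc} now gives
\begin{align*}
\osc_{T_{\lambda h}(x)}\Theta\leq L\omega(\lambda h/h_0)^\alpha.
\end{align*}
As $\lambda h$ ranges over $[h_{j+1},h_j]$, this proves \eqref{ind} for $j+1$.

Consequently \eqref{err} holds for all $j$, and $u=\widetilde u$ a.e.\ in $B_{1/2}(0)$.
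Since $\widetilde u$ is bounded and $\widetilde u_1\geq P/2$, part (1) completes the proof.
\end{proof}

\begin{proof}[Proof of part (3)]
By \eqref{apriori} and the boundedness of the Riesz transforms on $L^{2/(1-\alpha)}$,
\begin{align*}
\Omega(x_0,1)+|(u)_{B_1(x_0)}-u_\infty|\leq CM\qquad(x_0\in\R^2).
\end{align*}
If $C_0$ is large, then $U\geq|u_\infty|/2\geq1$, and \eqref{small} holds with $r=1$ at every point $x_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:PR}}\label{sec:PR}
\begin{proof}[Proof of Theorem \ref{thm:PR}]
The main task is to show that $\osc_{B_\rho(x_0)}\theta$ decays like some power of $\rho$ at almost every point $x_0$ of $\{u\neq0\}$.
We localize to thin tubes around the streamline through $x_0$, because the drift carries nothing across their sides.
The proof has four steps:
\begin{itemize}
\item[Step 1.] A typical tube meets few squares on which $\theta$ oscillates.
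\item[Step 2.] The set where $\theta$ deviates from its mean is sparse in the tube, and sparser still on most cross sections.
\item[Step 3.] The energy inequality turns sparseness into a pointwise bound.
\item[Step 4.] Theorem \ref{thm:crit} applies.
\end{itemize}

We first fix the parameters.
The assumption on $\alpha$ is equivalent to $1-\gamma<\gamma/(1-\gamma)$.
Hence we can choose, in this order, rational numbers $m$, $n_2$ and $n_1$ with
\begin{gather*}
1-\gamma<m<\min\Big\{1,\frac\gamma{1-\gamma}\Big\},\qquad\max\Big\{1,\frac m\gamma\Big\}<n_2<\frac1{1-\gamma},\\
1<n_1<\min\Big\{n_2,\frac{1+m}{2-\gamma}\Big\}.
\end{gather*}
Then
\begin{align}\label{mu}
\mu:=\min\big\{1+m-n_1(2-\gamma),\ 1-n_2(1-\gamma),\ (n_1-1)\gamma,\ n_2\gamma-m\big\}
\end{align}
lies in $(0,1)$. Put $\ep=\mu/8$.
Let $D$ be a common denominator of $m,n_1,n_2$, and let $h$ run through the sequence $2^{-Dj}$, $j\in\mathbb N$. The numbers
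\begin{align*}
r=h^m,\qquad\ell_1=h^{n_1},\qquad\ell_2=h^{n_2}
\end{align*}
are powers of two, and $\ell_2<\ell_1<h<r$. For $i\geq0$, define
\begin{align*}
T^i=T_h^i(x_0):=\{x\,;\,|x-x_0|<2^{-i}r,\ |\Psi(x)-\Psi(x_0)|<2^{-i}h\}.
\end{align*}
The constants below may depend on the solution and on the fixed parameters, but never on $h$.

\medskip\noindent
{\it Step 1. Counting bad squares.}
Let $n\in\mathbb N$, let $i\in\{1,2\}$, and let $R$ be a closed square of the grid $n^{-1}\mathbb Z^2$. Set
\begin{align*}
G=\{x\in R\,;\,|\Psi(x+te_i)-\Psi(x)|\geq|t|/n\text{ for all }|t|\leq1/n\}.
\end{align*}
Since $\Psi$ is differentiable a.e., these countably many compact sets cover $\{u\neq0\}$ up to a null set.
We fix one of them.
For $a\in\R$ and $s>0$, the points of $G$ with $|\Psi-a|\leq s$ on a given line parallel to $e_i$ form a set of diameter at most $2ns$.
By Fubini's theorem,
\begin{align}\label{tube}
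|\{x\in G\cap B_\rho(y)\,;\,|\Psi(x)-a|\leq s\}|\leq4n\rho s\qquad(y\in\R^2,\ \rho>0).
\end{align}

We call a dyadic square $S$ \emph{bad} if $\big(|\theta-(\theta)_{3S}|\big)_{3S}>h^\ep$.
A bad square of side $\ell$ satisfies
\begin{align*}
h^{2\ep}\leq C\ell^{\gamma-2}\iint_{3S\times3S}K(x-y)|\theta(x)-\theta(y)|^2dxdy.
\end{align*}
Hence there are at most $Ch^{-2\ep}\ell^{\gamma-2}$ bad squares of side $\ell$.
Let $N_\ell(x_0)$ be the number of those which meet $T_h^0(x_0)$.

Suppose that $x_0\in G$ and that $T_h^0(x_0)$ meets a square with side $\ell\leq r$ and center $y$. Then $|x_0-y|<2r$ and
\begin{align*}
|\Psi(x_0)-\Psi(y)|\leq h+C\ell^{1-\ep}\leq Ch^{-\ep}(h+\ell).
\end{align*}
Therefore \eqref{tube} gives
\begin{align*}
\int_GN_\ell(x_0)\,dx_0\leq Ch^{-3\ep}r(h+\ell)\ell^{\gamma-2}.
\end{align*}
Summing over dyadic $\ell$, we find that
\begin{align*}
\Sigma_h(x_0):=\sum_{\ell_1\leq\ell\leq r}N_\ell(x_0)+\frac1r\sum_{\ell_2\leq\ell<\ell_1}\ell N_\ell(x_0)
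\end{align*}
satisfies
\begin{align*}
\int_G\Sigma_h\,dx_0\leq Ch^{-3\ep}\big(rh\ell_1^{\gamma-2}+h\ell_2^{\gamma-1}\big)\leq Ch^{\mu-3\ep}.
\end{align*}
Here we used the first two entries of \eqref{mu}.
The right-hand side is summable in $h$, so $\Sigma_h(x_0)\to0$ for a.e.\ $x_0\in G$.
We fix such a point, which is also a Lebesgue point of $u$ with $u(x_0)\neq0$.
From now on, $h$ is sufficiently small.

\medskip\noindent
{\it Step 2. Sparseness.}
Since $\Sigma_h(x_0)<1$, no bad square with side in $[\ell_1,r]$ meets $T^0$.
Let $\mathcal B$ be the set of all radii $|x-x_0|$, where $x$ ranges over the bad squares with side in $[\ell_2,\ell_1)$ that meet $T^0$. Then
\begin{align}\label{radii}
|\mathcal B|\leq\sqrt2\,r\,\Sigma_h(x_0)=o(r).
\end{align}
Put $\mathcal G=\{x\,;\,|x-x_0|\notin\mathcal B\}$.
A point of $T^0\cap\mathcal G$ lies in no bad square with side in $[\ell_2,r]$.

Let $S_\ell(x)$ be the dyadic square of side $\ell$ that contains $x$. Set
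\begin{align*}
\theta_*=(\theta)_{3S_r(x_0)},\qquad\eta=h^{\ep/2}.
\end{align*}
Suppose that either $x\in T^0$ and $\ell=\ell_1$, or $x\in T^0\cap\mathcal G$ and $\ell=\ell_2$.
We have $S_r(x)\subset3S_r(x_0)$. None of the squares $S_r(x_0)$ and $S_r(x),S_{r/2}(x),\dots,S_\ell(x)$ is bad.
Comparing successive means, we get
\begin{align*}
\big(|\theta-\theta_*|\big)_{S_\ell(x)}\leq Ch^\ep\log(1/h)\leq\eta/2.
\end{align*}
In both cases, Chebyshev's inequality gives
\begin{align}\label{half}
|\{y\in S_\ell(x)\,;\,|\theta(y)-\theta_*|\leq\eta\}|\geq\ell^2/2.
\end{align}

\medskip\noindent
{\it Step 3. The pointwise bound.}
Let $N=4C_1+5$, with $C_1$ from Lemma \ref{lemm:DG}, and fix an integer $I\geq2(N+2)/\mu$.
For $0\leq i\leq I$, we take cut-off functions
\begin{align*}
\chi_i(x)=a_i\big(|\Psi(x)-\Psi(x_0)|\big)\,b_i(|x-x_0|).
\end{align*}
Here $a_i$ and $b_i$ are non-increasing Lipschitz functions. They fall from $1$ to $0$ on $[2^{-i-1}h,2^{-i}h]$ and $[2^{-i-1}r,2^{-i}r]$, respectively, with $|a_i'|\leq C/h$ and $|b_i'|\leq C/r$.
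By \eqref{radii}, we may also require that $b_i'=0$ a.e.\ on $\mathcal B$.
Then $\chi_i=1$ on $T^{i+1}$, and $\chi_i=0$ outside $T^i$.
Since $u\cdot\nabla\Psi=0$,
\begin{align}\label{cut1}
|u\cdot\nabla\chi_i|\leq Cr^{-1}|u|\mathbf 1_{\mathcal G}\qquad\text{a.e.}
\end{align}
Moreover, $|\chi_i(x)-\chi_i(y)|\leq C\min\{1,|x-y|^{1-\ep}/h\}$, so that
\begin{align}\label{cut2}
\int K(x-y)\big(\chi_i(x)-\chi_i(y)\big)^2dy\leq Ch^{-\gamma/(1-\ep)}\leq Ch^{-\gamma-2\ep}.
\end{align}

Define
\begin{gather*}
\kappa_i=\theta_*+(i+1)\eta,\qquad A_i=\{\theta>\kappa_i\}\cap T^i,\\
z_i=(\theta-\kappa_i)_+\chi_i,\qquad E_i=\E(z_i,z_i).
\end{gather*}
Since $u\in L^q_{\rm loc}$ for all $q<\infty$, the integral of $r^{-1}|u|$ over $T^0\cap\{|u|>h^{-\ep}\}$ is at most $Ch^N$.
Hence \eqref{Cac}, \eqref{cut1}, \eqref{cut2} and the boundedness of $\theta$ and $f$ give
\begin{align}\label{up}
E_i\leq Ch^{-\gamma-2\ep}|A_i|+Cr^{-1}h^{-\ep}|A_i\cap\mathcal G|+Ch^N.
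\end{align}
In particular, $E_0\leq Ch^{-2}$.

In the other direction, $z_i>\eta$ on $A_{i+1}$, while $z_i$ vanishes on the set in \eqref{half}. For $x\in A_{i+1}$, this gives
\begin{align*}
\int K(x-y)|z_i(x)-z_i(y)|^2dy\geq c\eta^2\ell^{-\gamma}
\end{align*}
with $\ell=\ell_1$, and also with $\ell=\ell_2$ if $x\in\mathcal G$.
Integrating in $x$, we get
\begin{align}\label{down}
|A_{i+1}|\leq Ch^{-\ep}\ell_1^\gamma E_i,\qquad|A_{i+1}\cap\mathcal G|\leq Ch^{-\ep}\ell_2^\gamma E_i.
\end{align}
By \eqref{up}, \eqref{down} and the last two entries of \eqref{mu},
\begin{align*}
E_{i+1}\leq Ch^{\mu-3\ep}E_i+Ch^N\leq Ch^{\mu/2}E_i+Ch^N\qquad(0\leq i<I).
\end{align*}
It follows that $E_I\leq Ch^N$, and then $|A_{I+1}|\leq Ch^N$ by \eqref{down}.

Put $\rho=h^2$. By the H\"older continuity of $\Psi$, we have $B_\rho(x_0)\subset T^{I+1}$.
Let $M_0=1+2\n{\theta}_{L^\infty}+\n{f}_{L^\infty}$. The time independent function
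\begin{align*}
v(t,z)=M_0^{-1}\big(\theta(x_0+\rho z)-\kappa_{I+1}\big)
\end{align*}
is admissible, with the kernel $K$ and the drift $b=\rho^{\gamma-1}u(x_0+\rho\,\cdot)$. It satisfies
\begin{align*}
\n{b}_{L^p(Q_1)}\leq C\rho^{-1},\qquad|\{v>0\}\cap Q_1|\leq Ch^{N-4}=Ch\,\rho^{2C_1}.
\end{align*}
For small $h$, Lemma \ref{lemm:DG} gives $v\leq\rho$ on $Q_{1/2}$.
Thus $\theta\leq\theta_*+C\eta$ on $B_{\rho/2}(x_0)$.
The same argument applies to $-\theta$, so $\osc_{B_{h^2/2}(x_0)}\theta\leq Ch^{\ep/2}$.
Since $h$ runs through a geometric sequence and $\theta$ is bounded, we conclude that
\begin{align}\label{decay}
\osc_{B_R(x_0)}\theta\leq CR^\sigma\quad\text{for all }R>0,\qquad\text{where }\sigma=\min\{\ep/4,\alpha\}.
\end{align}

\medskip\noindent
{\it Step 4. Conclusion.}
By \eqref{decay}, $\Omega(x_0,R)\leq CR^\sigma$.
Moreover, $|(u)_{B_R(x_0)}|\to|u(x_0)|>0$ as $R\to0$.
So, on the ball $B_R(x_0)$, we have $P\to\infty$, the left-hand side of \eqref{small} is $O(R^\sigma)$, and the right-hand side is at least $c/|\log R|$.
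Theorem \ref{thm:crit} (2) shows that $x_0\notin\Sing\theta$.
This proves the first assertion.

Finally, suppose that the closed set $\Sing\theta$ contains an open ball $B$.
By the first assertion, $u=0$ a.e.\ in $B$, so that $\Lambda^\gamma\theta=f$ in $B$.
The interior regularity for the fractional Laplacian, that is, the iteration of \eqref{loc} with $\widetilde u=0$, gives $\theta\in C^\infty(B)$.
This is a contradiction. Hence $\Sing\theta$ is nowhere dense.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} E.~Acerbi and N.~Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. \textbf{86} (1984), 125--145.
\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin, and R.~Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.
\bibitem{BS} P.~Bella and M.~Sch\"affner, \emph{Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math. \textbf{74} (2021), 453--477.
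\bibitem{BD} F.~Bouchut and L.~Desvillettes, \emph{On two-dimensional Hamiltonian transport equations with continuous coefficients}, Differential Integral Equations \textbf{14} (2001), 1015--1024.
\bibitem{CCV} L.~Caffarelli, C.~H.~Chan, and A.~Vasseur, \emph{Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. \textbf{24} (2011), 849--869.
\bibitem{CV} L.~Caffarelli and A.~Vasseur, \emph{Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation}, Ann. of Math. \textbf{171} (2010), 1903--1930.
\bibitem{CC} D.~Chamorro and M.~F.~Cortez, \emph{The role of the dimension in uniqueness results for the stationary quasi-geostrophic system}, arXiv:2411.16414.
\bibitem{CH1} M.~Colombo and S.~Haffter, \emph{Estimate on the dimension of the singular set of the supercritical surface quasigeostrophic equation}, arXiv:2012.12006.
\bibitem{CH2} M.~Colombo and S.~Haffter, \emph{Improved Hausdorff dimension estimate of the singular set of the supercritical surface quasigeostrophic equation}, arXiv:2202.12190.
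\bibitem{CW08} P.~Constantin and J.~Wu, \emph{Regularity of H\"older continuous solutions of the supercritical quasi-geostrophic equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{25} (2008), 1103--1110.
\bibitem{CW09} P.~Constantin and J.~Wu, \emph{H\"older continuity of solutions of supercritical dissipative hydrodynamic transport equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 159--180.
\bibitem{Dai} M.~Dai, \emph{Existence and stability of steady-state solutions to the quasi-geostrophic equations in $\R^2$}, arXiv:1503.04742.
\bibitem{HS} F.~Hadadifard and A.~G.~Stefanov, \emph{On the forced surface quasi-geostrophic equation: existence of steady states and sharp relaxation rates}, arXiv:2008.09868.
\bibitem{KNV} A.~Kiselev, F.~Nazarov, and A.~Volberg, \emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. \textbf{167} (2007), 445--453.
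\bibitem{OS} O.~A.~Oleinik and V.~N.~Samokhin, \emph{Mathematical models in boundary layer theory}, Chapman \& Hall/CRC, 1999.
\bibitem{Sil} L.~Silvestre, \emph{H\"older estimates for advection fractional-diffusion equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{11} (2012), 843--855.
\bibitem{SVZ} L.~Silvestre, V.~Vicol, and A.~Zlato\v{s}, \emph{On the loss of continuity for super-critical drift-diffusion equations}, Arch. Ration. Mech. Anal. \textbf{207} (2013), 845--877.
\bibitem{WZ} H.~Wang and Z.~Zhang, \emph{A frequency localized maximum principle applied to the 2D quasi-geostrophic equation}, Comm. Math. Phys. \textbf{301} (2011), 105--129.
\end{thebibliography}
\end{document}
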